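# Exact Conditions for Global Optimality in Low-rank Matrix Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the factored approach to minimizing a function $f$ over $n\times m$ matrices of rank at most $r$, where $f$ has restricted strong convexity and smoothness constants $\alpha$ and $\beta$. If $\nabla f$ vanishes at a matrix of rank $r^\star\le r$, then $\beta/\alpha<1+2\sqrt{r/r^\star}$ is known to exclude spurious local minima, and no condition on the ranks alone does better. We find the exact condition for each prescribed solution $X^\star$, without assuming that the gradient vanishes there, together with the optimal bound on the negative curvature at saddle points. For $r=r^\star$ the condition is $\|\nabla f(X^\star)\|<\frac{\beta(3\alpha-\beta)}{3\beta-\alpha}\sigma_r(X^\star)$. For $r>r^\star$ it requires $r$ to exceed an explicit function of $\beta/\alpha$ and the singular values of $X^\star$. This improves the known threshold unless the nonzero singular values are all equal. An error bound for approximate second-order points holds in the same range.

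## I. Introduction

Many estimation problems take the form
$$\operatorname*{minimize}_{X\in\mathbb R^{n\times m}}\ f(X)\quad\text{subject to}\quad \operatorname{rank}(X)\le r. \tag{1}$$
A standard way to solve them at scale is to write $X=UV^T$ [2], add a term that balances the factors [3], and apply local search to
$$\rho(U,V)=f(UV^T)+\frac\mu4\|U^TU-V^TV\|_F^2,\qquad U\in\mathbb R^{n\times r},\ V\in\mathbb R^{m\times r}. \tag{2}$$

Zhu, Li, Tang and Wakin [1] analyzed $\rho$ when $f$ has a critical point $X^\star$ of rank $r^\star\le r$. They proved that every critical point of $\rho$ is a global minimum or a strict saddle if the restricted condition number $\kappa$ of $f$ is at most $1.5$ and $\mu$ is small. They also bounded the curvature at the saddles. After a series of improvements, McRae and Zhang [9] reached the condition
$$\kappa<1+2\sqrt{r/r^\star}, \tag{3}$$
which is optimal among conditions involving only $\kappa$, $r$ and $r^\star$.

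This leaves several questions. With noisy data, $f$ usually has no low-rank critical point, and one wants to know how large the gradient at the solution may be. The examples showing that (3) is sharp have a special spectrum, so other solutions may tolerate worse conditioning. Finally, algorithms need a quantitative amount of negative curvature, and they return only approximate second-order points. We address each of these.

### A. Summary of Results

Let $X^\star$ solve (1), with nonzero singular values $s_1\ge\dots\ge s_{r^\star}$ and $1\le r^\star\le r\le\min\{n,m\}$. We assume that $f$ is twice continuously differentiable and that, for some $0<\alpha\le\beta$,
$$\alpha\|D\|_F^2\le[\nabla^2f(X)](D,D)\le\beta\|D\|_F^2\quad\text{whenever } \operatorname{rank}(X),\operatorname{rank}(D)\le r+r^\star. \tag{4}$$
The $(2r,4r)$ condition of [1] implies (4). Put $\kappa=\beta/\alpha$.

**Theorem 1** (informal). *There is an explicit number $\tau$, depending on $\alpha,\beta,r$, the $s_j$ and a bound on $\|\nabla f(X^\star)\|$, with the following properties for every $\mu>0$. If $\tau>0$, every critical point of $\rho$ that is not a global minimum has a Hessian eigenvalue at most $-\tau$, and this bound is attained. If $\tau\le0$, some quadratic $f$ with the same data has a spurious second-order point.*

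*Remark 1.* For $r=r^\star$, the condition $\tau>0$ reads
$$\|\nabla f(X^\star)\|<\frac{\beta(3\alpha-\beta)}{3\beta-\alpha}\,s_r. \tag{5}$$
The best earlier condition of this form that we know of is $\|\nabla f(X^\star)\|<(2\alpha-\beta)s_r$, due to Ha, Liu and Barber [4]. The coefficient in (5) is larger by $2(\beta-\alpha)^2/(3\beta-\alpha)$, and it is positive for all $\kappa<3$.

*Remark 2.* For $r>r^\star$, define
$$\nu=\max_{\emptyset\ne S\subseteq\{1,\dots,r^\star\}}\frac{(\sum_{j\in S}s_j)^2}{\sum_{j\in S}s_j^2},\qquad \theta=1+\frac{r-r^\star}{\nu}. \tag{6}$$
A simple sufficient condition for $\tau>0$ is
$$\kappa<1+2\sqrt\theta. \tag{7}$$
By Cauchy–Schwarz, $\nu\le r^\star$, with equality only if $s_1=s_{r^\star}$. So (7) is strictly weaker than (3) for every other spectrum. If $s_{j+1}\le\lambda s_j$ with $\lambda<1$, expanding the square gives $\nu\le\frac{1+\lambda}{1-\lambda}$. The number of extra columns needed is then independent of $r^\star$. For $\kappa=7$ and $\lambda=1/2$, it suffices that $r>r^\star+24$, whereas (3) requires $r>9r^\star$.

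### B. Related Works

The constant $1.5$ of [1] was raised to $2$ in [4], [5], and an example in [6] shows that $3$ is a barrier. R. Y. Zhang [7] proved (3) for positive semidefinite matrices. Ouyang, Pong and Yue [11] obtained sharp results with a nuclear norm penalty. McRae and Zhang [9] proved (3) for rectangular matrices, with or without such a penalty, and T. Zhang [10] gave another proof of the unpenalized threshold. These thresholds do not depend on the singular values of $X^\star$. For noisy unpenalized problems, the error bounds of [8], [9] place second-order points near the ground truth but do not make them globally optimal. Curvature estimates for quadratic $f$ on the fixed-rank manifold appear in [12].

Less is known about approximate second-order points of (2). They are treated in [5] for $r=r^\star$ and $\kappa<2$. For matrix sensing they are treated in [8], under an isometry constant below half of the sharp one. Corollary 2 removes this factor of two. Whether further structure can make additive over-parameterization sufficient is also asked in [8], and Remark 2 shows that spectral decay does.

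Several of our tools have precedents. Lemma 1 is from [5], [10], and the escape direction in Lemma 3 follows [4]. Lemma 2 extends an inequality of [10], proved there for a vanishing gradient by the Eckart–Young theorem. Our reduction to permutations is a variant of von Neumann's trace inequality, and such a variant is used in [11]. Quadratic counterexamples of the general kind in Lemma 4 appear in [6]–[9]. Our contribution is the exact solution of the extremal problem for a prescribed spectrum and gradient, and its transfer to approximate critical points.

Section II fixes terminology. Section III states the results and two applications. Section IV contains the main proofs, and the appendices prove the supporting results.

## II. Preliminaries

### A. Notation

We write $\|\cdot\|$ for the spectral norm, $\sigma_j$ for the $j$th largest singular value, $[k]=\{1,\dots,k\}$ and $t_+=\max\{t,0\}$. The relation $A\perp B$ means $A^TB=0$ and $AB^T=0$. The matrix $W$ stacks $U$ on top of $V$, and $X=UV^T$ whenever $W$ is given. We set
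$$c=\frac{\beta+\alpha}2,\qquad w=\frac{\beta-\alpha}2,\qquad\text{so that } c^2-w^2=\alpha\beta .$$

### B. Strict Saddle Property

**Definition 1.** A critical point $W$ of $\rho$ is a *strict saddle* if $\lambda_{\min}(\nabla^2\rho(W))<0$, and a *second-order point* otherwise. A second-order point is *spurious* if it is not a global minimum.

Having no spurious second-order point is the same as having no spurious local minimum and obeying the strict saddle property in the sense of [1] (see also [13]).

## III. Problem Formulation and Main Results

### A. Problem Formulation

Every solution $X^\star$ of (1) satisfies $\nabla f(X^\star)\perp X^\star$, because $(I+tA)X^\star$ and $X^\star(I+tB)$ are feasible. If $r^\star<r$, then $\nabla f(X^\star)=0$, because all rank-one perturbations are feasible.

Accordingly, fix $X^\star,r,\alpha,\beta$ and a number $\zeta$ with
$$0\le\zeta<\alpha s_r\ \text{ if } r=r^\star,\qquad \zeta=0\ \text{ if } r>r^\star.$$
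Let $\mathcal F$ be the class of functions satisfying (4) and
$$\nabla f(X^\star)\perp X^\star,\qquad\|\nabla f(X^\star)\|\le\zeta. \tag{8}$$
The right side of (5) is at most $\alpha s_r$, so this range of $\zeta$ covers (5). The next fact is standard (compare [1], [4]).

**Proposition 1.** *For every $f\in\mathcal F$, the matrix $X^\star$ is the unique solution of (1).*

*Proof.* Let $M=X^\star-\nabla f(X^\star)/\alpha$. For $\operatorname{rank}(X)\le r$, Taylor's theorem and (4) give
$$f(X)-f(X^\star)\ge\tfrac\alpha2\big(\|X-M\|_F^2-\|X^\star-M\|_F^2\big).$$
By (8) and the Eckart–Young theorem, $X^\star$ is the unique best approximation of $M$ of rank at most $r$. ∎

We now define $\tau$. For $r=r^\star$, let
$$\tau=F(s_r,\zeta),\qquad F(s,z)=c\Big(s-\frac z\alpha\Big)-w\sqrt{(1+\kappa)\Big(s^2+\frac{z^2}{\alpha\beta}\Big)}. \tag{9}$$

For $r>r^\star$, put $\phi(\gamma,s)=w^2s^2-(cs-\gamma)_+^2$. Call $(\gamma,x,S)$ *feasible* if $\gamma,x\ge0$, $\emptyset\ne S\subseteq[r^\star]$ and
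$$\sum_{j\in S}\phi(\gamma,s_j)\ge\alpha\beta\Big[(r-r^\star+|S|)x^2+\sum_{j\in[r^\star]\setminus S}(x-s_j)_+^2\Big]. \tag{10}$$
Then let
$$\tau=\min\{\gamma-\beta x:(\gamma,x,S)\text{ feasible}\}. \tag{11}$$
The minimum exists: $(\alpha s_1,0,\{1\})$ is feasible, (10) bounds $x$, and we may restrict to $\gamma\le cs_1$. Every feasible triple has $\gamma\ge\alpha s_{r^\star}$, since some $\phi(\gamma,s_j)$ must be nonnegative.

The sign of (11) will be determined by the *critical rank*
$$R_\kappa(X^\star)=\max_{x>0}\sum_{j=1}^{r^\star}\max\{a(s_j/x),\,b(s_j/x)\}, \tag{12}$$
where
$$a(t)=1-(1-t)_+^2,\qquad b(t)=\frac{(\kappa-1)^2t^2-\big((\kappa+1)t-2\kappa\big)_+^2}{4\kappa}.$$
The sum in (12) equals $r^\star$ for $x\le s_{r^\star}/\kappa$. It tends to $0$ as $x\to\infty$, locally uniformly in $\kappa$. Hence the maximum exists and is continuous in $\kappa$.

### B. Main Results

**Theorem 2.** *Let $\mu>0$.*

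*(a) Suppose $\tau>0$ and $f\in\mathcal F$. Then each critical point $W$ of $\rho$ either is a global minimum with $UV^T=X^\star$, or satisfies*
$$\lambda_{\min}(\nabla^2\rho(W))\le-\tau .$$

*(b) Suppose $\min\{n,m\}\ge r+r^\star$; when $r=r^\star$, it suffices that $\min\{n,m\}>r$. Then there are a quadratic $f\in\mathcal F$, satisfying (4) at all ranks, and a critical point $W$ of $\rho$ with $UV^T\ne X^\star$ and*
$$\lambda_{\min}(\nabla^2\rho(W))\ge-\tau_+ .$$
*If $\tau<0$, this $W$ is a spurious local minimum.*

*(c) The number $\tau$ has the same sign (positive, zero or negative) as*
$$\frac{\beta(3\alpha-\beta)}{3\beta-\alpha}\,s_r-\zeta\quad\text{if } r=r^\star,\qquad\qquad r-R_\kappa(X^\star)\quad\text{if } r>r^\star .$$

Thus, in the dimensions of part (b), neither the condition nor the curvature bound can be improved for any $X^\star$. Exactness refers to the class $\mathcal F$, and an individual $f$ may behave better. The following estimates are proved in Appendix E.

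**Corollary 1.** *Let $\zeta=0$ and $r\ge r^\star$, with $\theta$ as in (6).*

*(i) Under (7), $\ \tau\ge\big(1-\frac{\kappa-1}{2\sqrt\theta}\big)\alpha s_{r^\star}>0$.*

*(ii) Under (3), $\ \tau\ge\big(c-w\sqrt{1+\kappa r^\star/r}\big)s_{r^\star}>0$. The first inequality is an equality if $r=r^\star$ or $s_1=s_{r^\star}$.*

*Remark 3.* For $\kappa\le1.5$, part (ii) gives $\tau\ge0.85\,\alpha s_{r^\star}$ for all $r\ge r^\star$ and all $\mu>0$. The theorem of [1] requires $\mu\le\alpha/16$ and gives $0.08\,\alpha s_r$ for $r=r^\star$. For $r>r^\star$ its bound also involves the smallest nonzero singular value of $W$.

The next theorem covers approximate second-order points. It also allows a linear perturbation of the objective, which models noise.

**Theorem 3.** *Let $\eta\in(0,\alpha)$ be such that $\tau$ is positive when computed with $(\alpha-\eta,\beta+\eta)$ in place of $(\alpha,\beta)$. Let $f=f_0+\langle\Xi,\cdot\rangle$ with $f_0\in\mathcal F$ and $\Xi\in\mathbb R^{n\times m}$. Let $\mu>0$ and $\epsilon_1,\epsilon_2\ge0$. If $\|\nabla\rho(W)\|_F\le\epsilon_1$ and $\lambda_{\min}(\nabla^2\rho(W))\ge-\epsilon_2$, then*
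$$\|UV^T-X^\star\|_F\le\frac{\sqrt{r+r^\star}}{\eta}\Big(\|\Xi\|+\epsilon_2+3(\beta+\mu)(\epsilon_1/\mu)^{2/3}\Big). \tag{13}$$

*Remark 4.* By Theorem 2(c) and continuity, such an $\eta$ exists whenever $\tau>0$. No bound on $\|W\|$ is needed. We do not claim that the constants in (13) are optimal.

### C. Stylized Applications

#### 1) Matrix Sensing

Let $f(X)=\frac12\|\mathcal A(X-X^\star)-\xi\|_2^2$, where $\mathcal A$ is linear and $\xi$ is noise. Assume
$$(1-\delta)\|D\|_F^2\le\|\mathcal A(D)\|_2^2\le(1+\delta)\|D\|_F^2\quad\text{for }\operatorname{rank}(D)\le r+r^\star .$$

**Corollary 2.** *Suppose $\delta<\delta^\star:=1/(1+\theta^{-1/2})$ and $\mu>0$. Every $W$ with $\|\nabla\rho(W)\|_F\le\epsilon_1$ and $\lambda_{\min}(\nabla^2\rho(W))\ge-\epsilon_2$ satisfies*
$$\|UV^T-X^\star\|_F\le\frac{\sqrt{r+r^\star}}{\delta^\star-\delta}\Big(\|\mathcal A^*(\xi)\|+\epsilon_2+3(2+\mu)(\epsilon_1/\mu)^{2/3}\Big).$$

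*Proof.* Take $\alpha=1-\delta$, $\beta=1+\delta$, $\zeta=0$ and $\Xi=-\mathcal A^*(\xi)$. We have $\frac{1+\delta^\star}{1-\delta^\star}=1+2\sqrt\theta$. So by Corollary 1(i), Theorem 3 applies with every $\eta\in(0,\delta^\star-\delta)$. Let $\eta\to\delta^\star-\delta$. ∎

Here $\delta^\star\ge1/(1+\sqrt{r^\star/r})$. The corresponding rectangular result in [8] requires $2\delta<1/(1+\sqrt{r^\star/r})$.

#### 2) Weighted Low-Rank Matrix Factorization

Let $f(X)=\frac12\|\Omega\circ(X-M)\|_F^2$, where $\circ$ is the entrywise product. Then (4) holds with $\alpha=\min\Omega_{ij}^2>0$ and $\beta=\max\Omega_{ij}^2$. In [1] the data matrix $M$ must have rank at most $r$. Here it may have full rank.

**Corollary 3.** *Let $d^2=\sum_{j>r}\sigma_j^2(M)$ with $d\ge0$. If $\kappa<3$ and $\sigma_r(M)>\big(\sqrt\kappa+\frac{3\kappa-1}{3-\kappa}\big)d$, then $\rho$ has no spurious second-order point for any $\mu>0$.*

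*Proof.* Let $X^\star$ solve (1). Comparison with the truncated SVD of $M$ gives $2f(X^\star)\le\beta d^2$. Hence $\|X^\star-M\|_F\le\sqrt\kappa\,d$ and $\|\nabla f(X^\star)\|\le\sqrt{2\beta f(X^\star)}\le\beta d$. Weyl's inequality gives $\sigma_r(X^\star)>\frac{3\kappa-1}{3-\kappa}d$. So $r^\star=r$ and (5) holds, and Theorem 2 applies. ∎

## IV. Proof of Theorems 2 and 3

The curvature at a critical point is controlled by $\|\nabla f(X)\|-\beta\sigma_r(X)$. We minimize this quantity by reducing to diagonal matrices, and then realize the diagonal minimizer with a quadratic function.

### A. Supporting Results

We repeatedly use the quadratic form
$$q(t,s)=2cts-t^2-\alpha\beta s^2=w^2s^2-(t-cs)^2=\frac{w^2t^2}{\alpha\beta}-\alpha\beta\Big(s-\frac{ct}{\alpha\beta}\Big)^2. \tag{14}$$
For $s\ge0$ we have $\phi(\gamma,s)=\max_{0\le t\le\gamma}q(t,s)$, attained at $t=\min\{\gamma,cs\}$. Lemmas 1–4 are proved in Appendices A–D.

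**Lemma 1.** *Let $f$ satisfy (4) and $\operatorname{rank}(X)\le r$. Let $P$ be the orthogonal projector onto the sum of the column spaces of $X$ and $X^\star$. Then*
$$\big\|P\big(\nabla f(X^\star)-\nabla f(X)\big)-c(X^\star-X)\big\|_F\le w\|X^\star-X\|_F .$$
*Moreover, $A\perp X$ implies $PA\perp X$, and likewise for $X^\star$.*

Call a triple $(X,G,H)$ *compatible* if $\operatorname{rank}(X)\le r$, $X\ne X^\star$, $G\perp X$, $H\perp X^\star$, $\|H\|\le\zeta$, and
$$Q:=w^2\|X^\star-X\|_F^2-\|G-H-c(X^\star-X)\|_F^2\ge0. \tag{15}$$
The matrices $G$ and $H$ play the roles of the negative gradients at $X$ and $X^\star$. The next lemma is the central estimate.

**Lemma 2.** *If $\tau>0$, every compatible triple satisfies $\|G\|\ge\beta\sigma_r(X)+\tau$.*

Now let $Z=\nabla f(X)$ and $B=U^TU-V^TV$. Differentiation gives
$$\nabla\rho(W)=(ZV,\ Z^TU)+\mu\,(UB,\ -VB). \tag{16}$$
For $\Delta=(\Delta_U,\Delta_V)$, put $D=\Delta_UV^T+U\Delta_V^T$ and $C=U^T\Delta_U-V^T\Delta_V$. Then
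$$[\nabla^2\rho(W)](\Delta,\Delta)=[\nabla^2f(X)](D,D)+2\langle Z,\Delta_U\Delta_V^T\rangle+\tfrac\mu2\|C+C^T\|_F^2+\mu\langle B,\Delta_U^T\Delta_U-\Delta_V^T\Delta_V\rangle. \tag{17}$$

**Lemma 3.** *Let $f$ satisfy (4) and $\|\nabla\rho(W)\|_F\le\epsilon_1$. Put $\omega=(\epsilon_1/\mu)^{2/3}$ and $y=\min\{\sigma_r^2(U),\sigma_r^2(V)\}$. Then*
$$y\le\sigma_r(X),\qquad \|B\|\le\omega,\qquad\|ZV\|_F^2+\|Z^TU\|_F^2\le\epsilon_1^2. \tag{18}$$
*If $Z\ne0$, then also*
$$\lambda_{\min}(\nabla^2\rho(W))\le\beta\Big(y+\frac\omega2\Big)-\|Z\|+\Big(\frac\beta2+2\mu\Big)\frac{\epsilon_1^2}{\|Z\|^2}. \tag{19}$$

**Lemma 4.** *Let $X^\star$ be diagonal, and let $(X,G,H)$ be a compatible triple of diagonal matrices. Suppose there is a set $J$ of $r$ diagonal positions such that $X$ vanishes outside $J$, $X_{jj}\ge x\ge0$ on $J$, and $G$ vanishes on $J$. Let $\gamma\ge\|G\|$. Then there are a quadratic $f\in\mathcal F$, satisfying (4) at all ranks, and a critical point $W$ of $\rho$ with $UV^T=X$ and*
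$$\lambda_{\min}(\nabla^2\rho(W))\ge-(\gamma-\beta x)_+ .$$
*If $\gamma<\beta x$, then $W$ is a local minimum.*

### B. The Formal Proof

*Proof of Theorem 2(a).* Let $W$ be critical. By (18) with $\epsilon_1=0$, we have $B=0$ and $Z\perp X$. If $X=X^\star$, then $W$ is a global minimum by Proposition 1. Otherwise Lemma 1 shows that $(X,-PZ,-P\nabla f(X^\star))$ is compatible. Lemma 2 gives
$$\|Z\|\ge\|PZ\|\ge\beta\sigma_r(X)+\tau>0 .$$
Now (19) yields $\lambda_{\min}(\nabla^2\rho(W))\le\beta\sigma_r(X)-\|Z\|\le-\tau$. ∎

*Proof of Theorem 2(b).* After orthogonal changes of basis in $\mathbb R^n$ and $\mathbb R^m$, we may assume $X^\star=\operatorname{diag}(s_1,\dots,s_{r^\star},0,\dots)$. For diagonal matrices,
$$Q=\sum_jq(G_{jj}-H_{jj},\,X^\star_{jj}-X_{jj}).$$
Entries not specified below are zero.

Suppose $r>r^\star$, and let $(\gamma,x,S)$ attain (11). Take $J=[r+|S|]\setminus S$ and $H=0$, and set
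$$X_{jj}=\max\{x,X^\star_{jj}\}\quad(j\in J),\qquad G_{jj}=\min\{\gamma,cs_j\}\quad(j\in S).$$
Then $X\ne X^\star$, and $Q\ge0$ is exactly (10). Lemma 4 applies with $\gamma-\beta x=\tau$.

Suppose $r=r^\star$. Put
$$L=w\sqrt{\frac{s_r^2+\zeta^2/(\alpha\beta)}{1+\kappa}},\qquad\gamma=cs_r-L,\qquad x'=\frac{c\zeta}{\alpha\beta}+\frac L\alpha .$$
Since $\zeta<\alpha s_r$, we have $L\le ws_r$ and so $\gamma>0$. By (14) and (9),
$$q(\gamma,s_r)+q(\zeta,x')=0,\qquad \gamma-\beta x'=\tau .$$
Take $X=\operatorname{diag}(s_1,\dots,s_{r-1},0,x',0,\dots)$, $G_{rr}=\gamma$ and $H_{r+1,r+1}=\zeta$. This triple is compatible, with $Q=0$. Apply Lemma 4 with $J=[r+1]\setminus\{r\}$ and $x=\min\{x',s_r\}$. We have $\gamma-\beta x\le\max\{\tau,-ws_r\}\le\tau_+$. If $\tau<0$, then $w>0$ by (9), so $\gamma<\beta x$.

In both cases $W$ is not a global minimum, by Proposition 1. ∎

*Proof of Theorem 2(c).* Suppose $r=r^\star$, and put $z=\zeta/(\alpha s_r)\in[0,1)$. Comparing the squares of the two nonnegative terms in (9) shows that $\tau$ has the sign of
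$$\kappa(1+\kappa)(1-z)^2-(\kappa-1)^2(\kappa+z^2)=(\kappa-z)\big(\kappa(3-\kappa)-(3\kappa-1)z\big).$$
Since $\kappa>z$, the claim follows.

Suppose $r>r^\star$. For $x>0$ we have $\phi(\beta x,s)=\alpha\beta x^2b(s/x)$. So for $\gamma=\beta x$, inequality (10) is equivalent to
$$\sum_{j\in S}b(s_j/x)+\sum_{j\in[r^\star]\setminus S}a(s_j/x)\ge r, \tag{20}$$
and the strict versions are also equivalent. The maximum of the left side over $x>0$ and all subsets $S$ is $R_\kappa(X^\star)$. The empty set cannot satisfy (20), because $a\le1$ and $r^\star<r$.

If $\tau\le0$, take a minimizer in (11) and lower $x$ to $\gamma/\beta>0$. This preserves (10), and makes it strict if $\tau<0$. Hence $R_\kappa\ge r$, strictly if $\tau<0$.

Conversely, if $R_\kappa\ge r$, then (20) gives a feasible triple with $\gamma=\beta x$, so $\tau\le0$. If $R_\kappa>r$, we can then increase $x$ slightly with $\gamma$ fixed, so $\tau<0$. ∎

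*Remark 5.* The absence of spurious second-order points for $\tau>0$ extends to $\mu=0$ by the argument of [4]. At a critical point with $X\ne X^\star$, the proof of (a) still gives $\|Z\|>\beta\sigma_r(X)$. Let $(u,v)$ be a leading singular pair of $-Z$. Along $(up_1^T,vp_2^T)$, the Hessian form is at most
$$\beta(\|Vp_1\|^2+\|Up_2\|^2)-2\|Z\|\,p_1^Tp_2 .$$
If $\operatorname{rank}(X)=r$, this is negative for $p_1=U^Tu_r$ and $p_2=V^Tv_r$, where $(u_r,v_r)$ is the $r$th singular pair of $X$. Otherwise one factor, say $U$, has a nonzero null vector $p_1$, and we take $p_2$ to be a large positive multiple of it.

*Proof of Theorem 3.* Use the notation of Lemma 3. Let $k^3=(\beta/2+2\mu)\mu^2\omega^3$, so that $k\le(\beta/6+4\mu/3)\omega$ by the AM–GM inequality. If $\|Z\|>k$, the last term of (19) is at most $k$. So in all cases
$$\|Z\|\le\beta y+\chi,\qquad \chi=\epsilon_2+\big(\tfrac23\beta+\tfrac43\mu\big)\omega .$$

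We claim that there is $G_0\perp X$ with
$$\|G_0\|\le\beta\sigma_r(X),\qquad\|Z+G_0\|\le\chi+(\beta+\mu)\omega\le\epsilon_2+3(\beta+\mu)\omega. \tag{21}$$
If $y\le\omega$, take $G_0=0$. If $y>\omega$, let $P_U$ and $P_V$ project onto the column spaces of $U$ and $V$, and put $Z'=(I-P_U)Z(I-P_V)$. Then $Z'\perp X$, and by (18),
$$\|Z-Z'\|_F^2\le\|P_UZ\|_F^2+\|ZP_V\|_F^2\le\epsilon_1^2/y\le\mu^2\omega^2 .$$
Obtain $G_0$ from $-Z'$ by replacing each singular value $\sigma$ by $\min\{\sigma,\beta y\}$. Since $\|Z'\|\le\|Z\|$, we have $\|Z'+G_0\|\le\chi$, and (21) follows.

We may assume $E=X^\star-X\ne0$. Put $G=PG_0$ and $H=-P\nabla f_0(X^\star)$. Then
$$P\big(\nabla f(X^\star)-Z\big)=G-H+P(\Xi-Z-G_0).$$
Since $\operatorname{rank}(P)\le r+r^\star$, Lemma 1 gives
$$\|G-H-cE\|_F\le w\|E\|_F+\sqrt{r+r^\star}\,\big(\|\Xi\|+\|Z+G_0\|\big). \tag{22}$$

Now apply Lemma 2 with the constants $(\alpha-\eta,\beta+\eta)$. This keeps $c$ and replaces $w$ by $w+\eta$. As $\|G\|\le(\beta+\eta)\sigma_r(X)$, the triple $(X,G,H)$ cannot be compatible for these constants. It meets every requirement other than (15), so
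$$\|G-H-cE\|_F>(w+\eta)\|E\|_F .$$
Together with (21) and (22), this proves (13). ∎

## V. Conclusion

Given the restricted convexity and smoothness constants, the solution, and a bound on the gradient there, we have determined when the factored problem must be free of spurious second-order points. We have also found the exact amount of negative curvature that its saddles must have. The rank-based threshold (3) is the case of a vanishing gradient and equal singular values. It would be interesting to find the analogous constants in the presence of a nuclear norm penalty.

## Appendix A: Proof of Lemma 1

The subspace $\mathcal S=\{A:PA=A\}$ contains $X$ and $X^\star$, and its elements have rank at most $r+r^\star$. The orthogonal projection onto $\mathcal S$ is $A\mapsto PA$. Let $\mathcal H$ be the compression to $\mathcal S$ of $\int_0^1\nabla^2f(X+t(X^\star-X))\,dt$. It is self-adjoint, with spectrum in $[\alpha,\beta]$ by (4). Thus $\|\mathcal H-c\,\mathrm{Id}\|\le w$. The inequality follows because $\mathcal H(X^\star-X)=P(\nabla f(X^\star)-\nabla f(X))$.

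If $A\perp X$, then $X^TPA=X^TA=0$ and $PAX^T=0$. The same argument applies to $X^\star$. ∎

## Appendix B: Proof of Lemma 2

**Reduction to permutations.** Pad all matrices with zeros to size $N\times N$, where $N=r+\max\{n,m\}$. Since $G\perp X$ and $H\perp X^\star$, there are orthonormal bases $(u_i),(v_i),(u_j'),(v_j')$ of $\mathbb R^N$ with
$$X=\sum_ix_iu_iv_i^T,\quad G=\sum_it_iu_iv_i^T,\quad X^\star=\sum_js_ju_j'v_j'^T,\quad H=\sum_jz_ju_j'v_j'^T,$$
where

- $x_i\ge\sigma_r(X)$ and $t_i=0$ for $i\le r$;
- $x_i=0$ and $0\le t_i\le\|G\|$ for $i>r$;
- $z_j=0$ for $j\le r^\star$;
- $s_j=0$ and $0\le z_j\le\zeta$ for $j>r^\star$.

Expanding (15) and using $\langle G,X\rangle=\langle H,X^\star\rangle=0$ gives
$$Q=2c\big(\langle G,X^\star\rangle+\langle H,X\rangle\big)-\|G-H\|_F^2-\alpha\beta\|X^\star-X\|_F^2. \tag{23}$$
With $K_{ij}=\langle u_i,u_j'\rangle\langle v_i,v_j'\rangle$, this equals
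$$2\sum_{i,j}K_{ij}\big(ct_is_j+cx_iz_j+t_iz_j+\alpha\beta x_is_j\big)-\sum_i(t_i^2+\alpha\beta x_i^2)-\sum_j(z_j^2+\alpha\beta s_j^2).$$
The coefficient of each $K_{ij}$ is nonnegative. Also $|K_{ij}|\le\Pi_{ij}:=\frac12(\langle u_i,u_j'\rangle^2+\langle v_i,v_j'\rangle^2)$, and $\Pi$ is doubly stochastic. Since $t_ix_i=z_js_j=0$, we obtain
$$0\le Q\le\sum_{i,j}\Pi_{ij}\,q(t_i-z_j,\,s_j-x_i).$$

By Birkhoff's theorem [15], every doubly stochastic matrix is a convex combination of permutation matrices. Fix such a representation of $\Pi$ with positive weights, and consider only the permutations $\pi$ that occur in it. The last sum is then a weighted average of the numbers
$$Q_\pi=\sum_jq(t_{\pi(j)}-z_j,\,s_j-x_{\pi(j)}).$$
Let $S_\pi=\{j\le r^\star:\pi(j)>r\}$ and $T_\pi=\{j>r^\star:\pi(j)\le r\}$. Counting gives $|T_\pi|=r-r^\star+|S_\pi|$. Each $j>r^\star$ outside $T_\pi$ contributes $-(t_{\pi(j)}-z_j)^2\le0$. Therefore
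$$Q_\pi\le\sum_{j\in S_\pi}q(t_{\pi(j)},s_j)+\sum_{j\in T_\pi}q(z_j,x_{\pi(j)})-\alpha\beta\sum_{j\in[r^\star]\setminus S_\pi}(s_j-x_{\pi(j)})^2. \tag{24}$$

**Some $\pi$ has $S_\pi\ne\emptyset$ and $Q_\pi\ge0$.** If $S_\pi=\emptyset$, then either $T_\pi=\emptyset$ (when $r=r^\star$) or $H=0$ (when $r>r^\star$). In both cases (24) gives $Q_\pi\le0$.

Suppose the claim fails. Then every $Q_\pi$ is nonpositive. Their average is nonnegative, so they all vanish, and hence every $S_\pi$ is empty. It follows that $\Pi_{ij}=0$ for $i>r$ and $j\le r^\star$, so $\langle G,X^\star\rangle=0$. Likewise $\langle H,X\rangle=0$, because either $H=0$ or every $T_\pi$ is empty. Now (23) and $X\ne X^\star$ give $Q<0$, a contradiction.

Fix such a $\pi$, and put $\gamma=\|G\|$ and $x=\sigma_r(X)$.

**The case $r>r^\star$.** The terms of the three sums in (24) satisfy, respectively,
$$q(t_{\pi(j)},s_j)\le\phi(\gamma,s_j),\qquad q(0,x_{\pi(j)})\le-\alpha\beta x^2,\qquad (s_j-x_{\pi(j)})^2\ge(x-s_j)_+^2 .$$
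So $(\gamma,x,S_\pi)$ is feasible, and $\gamma-\beta x\ge\tau$.

**The case $r=r^\star$.** Here $|S_\pi|=|T_\pi|\ge1$. Pair off the terms of the first two sums in (24). Some pair has a nonnegative total, so $q(t,s)+q(z,x')\ge0$ for some $t\le\gamma$, $s\ge s_r$, $z\in[0,\zeta]$ and $x'\ge x$. By (14), this says
$$(t-cs)^2+\alpha\beta\Big(x'-\frac{cz}{\alpha\beta}\Big)^2\le w^2\Big(s^2+\frac{z^2}{\alpha\beta}\Big).$$
On the other hand,
$$t-\beta x'=c\Big(s-\frac z\alpha\Big)+(t-cs)-\sqrt\kappa\,\sqrt{\alpha\beta}\Big(x'-\frac{cz}{\alpha\beta}\Big).$$
Cauchy–Schwarz gives $t-\beta x'\ge F(s,z)$. The function $F$ is positively homogeneous of degree one and decreasing in $z\ge0$. Since $\tau>0$,
$$\gamma-\beta x\ge F(s,z)=\frac s{s_r}F\Big(s_r,\frac{zs_r}s\Big)\ge\frac s{s_r}\,\tau\ge\tau .\qquad∎$$

## Appendix C: Proof of Lemma 3

First, $\sigma_r(X)\ge\sigma_r(U)\sigma_r(V)\ge y$.

The two summands in (16) are orthogonal, because $B$ is symmetric and so $\langle ZV,UB\rangle=\langle Z^TU,VB\rangle$. (This identity underlies the conservation of balance under gradient flow [14].) Hence each summand has norm at most $\epsilon_1$. This gives the last bound in (18), and also $\mu\|WB\|_F\le\epsilon_1$.

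Let $p$ be a unit eigenvector of $B$ whose eigenvalue has modulus $\|B\|$. Then $\|Wp\|^2\ge|p^TBp|=\|B\|$. So $\|B\|^3\le\|WBp\|^2\le\omega^3$, which completes (18).

For (19), choose unit vectors $u,v$ with $Zv=-\|Z\|u$ and $Z^Tu=-\|Z\|v$. By (18),
$$\|U^Tu\|^2+\|V^Tv\|^2\le d:=\epsilon_1^2/\|Z\|^2 .$$
Choose a unit vector $e\in\mathbb R^r$ for which one of $\|Ue\|^2$ and $\|Ve\|^2$ equals $y$. The other is then at most $y+\omega$. Evaluate (17) at the unit direction $\Delta=(ue^T,ve^T)/\sqrt2$. The matrix $D$ has rank at most $2\le r+r^\star$, and
$$\|D\|_F^2=\tfrac12\big(\|Ue\|^2+\|Ve\|^2\big)+(u^TUe)(v^TVe)\le y+\tfrac\omega2+\tfrac d2 .$$
The first term of (17) is at most $\beta\|D\|_F^2$, and the second equals $-\|Z\|$. Since $\|C\|_F^2=\frac12\|U^Tu-V^Tv\|^2\le d$, the third is at most $2\mu d$. The fourth vanishes. Adding these gives (19). ∎

## Appendix D: Proof of Lemma 4

Let $E=X^\star-X\ne0$. By (15), $\|G-H-cE\|_F\le w\|E\|_F$. So there is a self-adjoint operator $\mathcal K$ on the space of diagonal matrices with $\|\mathcal K\|\le w$ and $\mathcal KE=G-H-cE$. A suitable multiple of a Householder reflection, or of the identity, will do.

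Let $\mathcal H$ act as $c\,\mathrm{Id}+\mathcal K$ on diagonal matrices and as $\beta\,\mathrm{Id}$ on matrices with zero diagonal. Its spectrum lies in $[\alpha,\beta]$. Define
$$f(Y)=\tfrac12\langle Y-X^\star,\mathcal H(Y-X^\star)\rangle-\langle H,Y\rangle .$$
Then $\nabla f(X^\star)=-H$, so $f\in\mathcal F$. Also $\nabla f(X)=-\mathcal HE-H=-G$.

Split the rows and the columns into those in $J$ (block 1) and the rest (block 2). The blocks $D_{12}$ and $D_{21}$ of a matrix $D$ contain no diagonal position. Hence
$$\langle D,\mathcal HD\rangle\ge\beta\big(\|D_{12}\|_F^2+\|D_{21}\|_F^2\big). \tag{25}$$
Let $\Sigma$ be the $(1,1)$ block of $X$. Let $U$ and $V$ equal $\Sigma^{1/2}$ on block 1 and vanish on block 2. Then $UV^T=X$ and $B=0$, and $W$ is critical by (16).

Given $\Delta$, let $A_U$ and $A_V$ be the second blocks of $\Delta_U$ and $\Delta_V$. In (17) we have $D_{21}=A_U\Sigma^{1/2}$ and $D_{12}=\Sigma^{1/2}A_V^T$. Since $G$ is supported on the $(2,2)$ block, (25) gives
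$$[\nabla^2\rho(W)](\Delta,\Delta)\ge\beta x\big(\|A_U\|_F^2+\|A_V\|_F^2\big)-2\gamma\|A_U\|_F\|A_V\|_F\ge-(\gamma-\beta x)_+\|\Delta\|_F^2 .$$

Finally, suppose $\gamma<\beta x$. Let $X+D$ have rank at most $r$, with $\|D\|<x-\gamma/\beta$. Then $\sigma_r(\Sigma+D_{11})>\gamma/\beta\ge0$, and the rank bound forces $D_{22}=D_{21}(\Sigma+D_{11})^{-1}D_{12}$. Thus $|\langle G,D\rangle|\le\beta\|D_{21}\|_F\|D_{12}\|_F$. By (25),
$$f(X+D)-f(X)=-\langle G,D\rangle+\tfrac12\langle D,\mathcal HD\rangle\ge0 .$$
The balancing term is nonnegative and vanishes at $W$. So $W$ is a local minimum of $\rho$. ∎

## Appendix E: Proof of Corollary 1

Put $K=\sqrt{1+\kappa r^\star/r}$. Since $c^2-w^2K^2=\kappa(\alpha^2-w^2r^\star/r)$, we have $c>wK$ exactly when (3) holds.

If $r=r^\star$, then $\theta=1$ and (9) gives $\tau=(c-wK)s_r$. This proves (ii). It also proves (i), because $K<2$ when $\kappa<3$. Now let $r>r^\star$, and let $(\gamma,x,S)$ be feasible. Recall that $\gamma\ge\alpha s_{r^\star}>0$.

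**Part (i).** Put
$$\psi(s)=\phi(\gamma,s)-\alpha\beta x^2,\qquad M=\frac{w^2\gamma^2}{\alpha\beta}-\alpha\beta x^2,\qquad s_0=\frac{c\gamma}{\alpha\beta}.$$
By (10), $\sum_{j\in S}\psi(s_j)\ge\alpha\beta(r-r^\star)x^2\ge0$. By (14), $\psi\le M$, so $M\ge0$. Also $M\le\alpha\beta s_0^2$, since $w\le c$.

We claim that $\psi(s)\le\ell(s):=M-M(s/s_0-1)^2$ for all $s\ge0$. For $s\ge\gamma/c$, this holds because $\psi(s)=M-\alpha\beta(s-s_0)^2$. On $[0,\gamma/c]$, the function $\psi(s)=w^2s^2-\alpha\beta x^2$ is convex, $\ell$ is concave, and $\psi\le\ell$ at both endpoints. This proves the claim. Therefore
$$\alpha\beta(r-r^\star)x^2\le M\sum_{j\in S}\Big(\frac{2s_j}{s_0}-\frac{s_j^2}{s_0^2}\Big)\le M\,\frac{(\sum_{j\in S}s_j)^2}{\sum_{j\in S}s_j^2}\le M\nu .$$
Rearranging gives $w\gamma\ge\alpha\beta\sqrt\theta\,x$. Hence $\gamma-\beta x\ge\big(1-\frac{\kappa-1}{2\sqrt\theta}\big)\gamma$, which proves (i).

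**Part (ii).** Since $(r-r^\star+|S|)/|S|\ge r/r^\star$, inequality (10) gives some $j\in S$ with
$$(cs_j-\gamma)_+^2+\alpha\beta\frac r{r^\star}x^2\le w^2s_j^2 .$$
By Cauchy–Schwarz, $cs_j-\gamma+\beta x\le wKs_j$. So $\gamma-\beta x\ge(c-wK)s_{r^\star}$.

If all $s_j$ equal $s$, equality is attained by the feasible triple
$$\gamma=\Big(c-\frac wK\Big)s,\qquad x=\frac{r^\star ws}{r\alpha K},\qquad S=[r^\star].\qquad∎$$
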